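\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{pb}{Problem}

\title{Helly-Type Theorems for Flat Transversals to Separated Translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the form that Gr\"unbaum's conjecture on transversals to disjoint translates takes for hyperplanes in $\R^d$. There is a number $h=h(d)$ with the following property. Consider finitely many translates of a compact convex set, no $d$ of which are met by a $(d-2)$-flat. If any $h$ of them are met by a hyperplane, then some hyperplane meets all but $\lfloor (d-1)/2\rfloor$ of them. This number of exceptions is optimal in every dimension, even for unit balls and however large $h$ is. We also extend Danzer's theorem on unit balls from lines to $k$-flats: there the optimal number of exceptions lies between $\lfloor k/2\rfloor$ and $40k$, whatever the ambient dimension.
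\end{abstract}

\section{Introduction}

By Helly's theorem, finitely many convex sets in $\R^d$ have a common point as soon as any $d+1$ of them do. Geometric transversal theory began with the question of what remains of this when points are replaced by \emph{$k$-transversals}, that is, $k$-flats meeting every set of the family. For arbitrary convex sets and $k\geq1$ there is no Helly number, so the shapes and the positions of the sets must be restricted. For lines, the classical restriction is to disjoint translates of one set. In this paper we treat flats of higher dimension.

\paragraph{History.}
In 1957 Danzer~\cite{danzer} showed that disjoint unit discs have a line transversal if any five of them do. Gr\"unbaum~\cite{grunbaum} conjectured the same for disjoint translates of any planar compact convex set. Katchalski~\cite{katchalski} proved that a Helly number exists, and Tverberg~\cite{tverberg} that it equals five.

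For lines in $\R^d$, Danzer's theorem was extended to $d=3$ by Holmsen, Katchalski and Lewis~\cite{hkl}, and to all $d$ by Cheong, Goaoc, Holmsen and Petitjean~\cite{cghp}. Their bound of $4d-1$ was lowered to $4d-2$ for $d\geq6$ in~\cite{cgg}. Gr\"unbaum's conjecture has no such extension, already for lines in $\R^3$~\cite{hm}.

For $k$-flats the counterpart of disjointness is that the family be \emph{$(k-1)$-separated}: no $k+1$ of its members have a $(k-1)$-transversal. Under this hypothesis Goodman and Pollack~\cite{gp} extended Hadwiger's transversal theorem to hyperplanes. Aronov, Goodman, Pollack and Wenger~\cite{agpw} obtained the Helly number $2d+2$ for hyperplanes, but they need the sets to be separated by a fixed margin, and the family to be large in terms of that margin.

A different relaxation is to let the transversal miss a few sets. Katchalski and Lewis~\cite{kl} showed that if any three members of a planar family of disjoint translates have a line transversal, then a line misses only boundedly many members. Holmsen~\cite{holmsen} proved a higher-dimensional analogue. Such results leave exceptions even in the plane, so they do not contain Katchalski's theorem. For $1<k<d-1$ there are fractional Helly and $(p,q)$-theorems for balls~\cite{jp}. These give a flat meeting a positive fraction of the balls, or boundedly many flats that together meet all of them.

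\paragraph{Our results.}
All families are finite. A family has property $T_k(h)$ if any $h$ or fewer members have a $k$-transversal, and property $T_k-r$ if some $k$-flat meets all but at most $r$ members. Our main result carries the Katchalski--Tverberg theorem to all dimensions.

\begin{theo}\label{main}
For every $d\geq2$ there is a number $h=h(d)$ such that, for any $(d-2)$-separated family of translates of a compact convex set in $\R^d$,
\[ T_{d-1}(h) \quad\text{implies}\quad T_{d-1}-\lfloor (d-1)/2\rfloor . \]
\end{theo}

In the plane there is no exception, and in dimensions three and four there is at most one. For flats of arbitrary dimension we restrict ourselves to balls. The number of exceptions then depends on the dimension of the flat only.

\begin{theo}\label{flats}
For all $1\leq k<d$ there is a number $h=h(k,d)$ such that, for any $(k-1)$-separated family of unit balls in $\R^d$, $T_k(h)$ implies $T_k-40k$.
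\end{theo}

Theorem~\ref{main} is optimal for every $d$, and Theorem~\ref{flats} is optimal up to the constant factor:

\begin{theo}\label{lower}
For all $2\leq k<d$ and every $h$ there is a $(k-1)$-separated family of unit balls in $\R^d$ with property $T_k(h)$ such that every $k$-flat misses at least $\lfloor k/2\rfloor$ of the balls.
\end{theo}

In particular, the exact Helly theorem of~\cite{cghp} holds for no $k\geq2$. Constructions with unit balls in $\R^3$ already appear in~\cite{holmsen}, and we claim no priority for the three-dimensional case of Theorem~\ref{lower}.

\paragraph{Paper outline.}
The known proofs for lines bound the number of geometric permutations. Our proof of Theorem~\ref{main} takes another route. Property $T_{d-1}(h)$ provides a random hyperplane that meets each set with probability close to one. Among many such hyperplanes, Ramsey's theorem finds six that lie nearly in a pencil (Lemma~\ref{ramsey}). Halfway between the middle two we solve a linear program that penalizes missed sets. The heart of the paper is Proposition~\ref{key}: the dual solution is essentially carried by at most $d-1$ sets, and at most half of these are missed. Section~\ref{sec:helly} deduces Theorem~\ref{main} and proves Theorem~\ref{flats} by a separate argument. Section~\ref{sec:lower} proves Theorem~\ref{lower}.

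\section{Preliminaries}

\paragraph{Transversals.}
Let $\F=\{c_i+K\}$ be a family of translates of a compact convex set $K\subset\R^d$ with non-empty interior. We write $\|\cdot\|$ both for the norm with unit ball $B=\frac12(K-K)$ and for its dual norm. The bodies $K$ and $B$ have the same width in every direction. Hence a subfamily of $\F$ has a hyperplane transversal if and only if the corresponding translates of $B$ do; this is the symmetrization used by Tverberg~\cite{tverberg}.

The linear part of an affine function $v$ is denoted by $\bar v$, and $v$ is \emph{normalized} if $\|\bar v\|=1$. We say that $v$ \emph{meets} the index $i$ if $|v(c_i)|\leq1$, and \emph{misses} it otherwise. If $\|\bar v\|\geq1$ and $v$ meets $i$, then the hyperplane $\{v=0\}$ intersects $c_i+B$. For normalized $v$ the converse holds too.

\paragraph{Separation.}
A vector $\rho=(\rho_i)$ is \emph{balanced} if $\sum\rho_i=0$. We then put $c(\rho)=\sum\rho_ic_i$, so that $\bar v(c(\rho))=\sum\rho_iv(c_i)$ for every affine function $v$.

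\begin{lemma}\label{sep}
A family $\{c_i+K\}$ with at least $k+1$ members is $(k-1)$-separated if and only if $\|c(\rho)\|>\|\rho\|_1$ for every non-zero balanced $\rho$ with at most $k+1$ non-zero entries.
\end{lemma}
\begin{proof}
Any $k+1$ points lie in a $(k-1)$-flat if and only if they are affinely dependent. Scale $\rho$ so that $\|\rho\|_1=2$. Then $\sum\rho_iK=K-K=2B$. So there are points $p_i\in c_i+K$ with $\sum\rho_ip_i=0$ if and only if $\|c(\rho)\|\leq2$.
\end{proof}

Thus separation also depends only on $B$. From now until the end of Section~\ref{sec:key}, $\F=\{c_i+B\}$ is a $(d-2)$-separated family with at least $d$ members. The next lemma removes the restriction on the support of $\rho$.

\begin{lemma}\label{plane}
Let $x,e$ be vectors with $\|x\|\leq1$ and $\|e\|\leq3$. Let $u,q$ be affine functions such that the numbers $\bar u(x)-1$, $\bar u(e)$, $\bar q(x)$ and $\bar q(e)-1$ have absolute value at most $1/4$. If $\rho$ is balanced and $c(\rho)\in\spn(x,e)$, then
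\[ \|\rho\|_1\leq6\sum_i|\rho_i|\,\bigl(|u(c_i)|+|q(c_i)|\bigr). \]
\end{lemma}
\begin{proof}
For $w=yx+ze$ we have $|\bar u(w)|+|\bar q(w)|\geq(|y|+|z|)/2\geq\|w\|/6$. In particular $x$ and $e$ are independent, so the admissible vectors $\rho$ form a subspace of codimension at most $d-1$. A non-zero vector of minimal support in this subspace has at most $d$ non-zero entries. For such a vector Lemma~\ref{sep} gives
\[ \|\rho\|_1<\|c(\rho)\|\leq 6\Bigl|\sum\rho_iu(c_i)\Bigr|+6\Bigl|\sum\rho_iq(c_i)\Bigr|, \]
which implies the claim. Every vector of a subspace is a sum of vectors of minimal support whose non-zero entries agree with it in sign~\cite{rockafellar}. Both sides of the claimed inequality are additive over such a sum.
\end{proof}

\paragraph{Combinatorial machinery.}
We need two standard tools. The first follows the use of nets and duality by Alon and Kleitman~\cite{ak}.

\begin{lemma}\label{random}
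For every $\eta>0$ there is $h=h(d,\eta)$ such that, if $\F$ has property $T_{d-1}(h)$, then some random normalized function, taking finitely many values, misses each index with probability at most $\eta$.
\end{lemma}
\begin{proof}
The centers missed by an affine function are those outside a slab, and complements of slabs have VC-dimension bounded in terms of $d$. By the $\eps$-net theorem~\cite{hw} there is $h=h(d,\eta)$ such that, for any probability measure on the centers, some set of at most $h$ centers intersects every such complement of measure greater than $\eta$. Choose a transversal for each subfamily of size at most $h$. For any probability measure on the indices, one of these finitely many transversals misses measure at most $\eta$. The minimax theorem concludes the proof.
\end{proof}

The second is a weak form of Helly's theorem with tolerance~\cite{mo}.

\begin{lemma}\label{tolerance}
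If every point of $\R^{d-1}$ lies outside more than $r$ members of a family of convex sets, then this already holds for a subfamily of size at most $d+d^2+\dots+d^{r+1}$.
\end{lemma}
\begin{proof}
By Helly's theorem some $d$ or fewer members have empty intersection, which settles $r=0$. For each of these members, delete it and apply induction with $r-1$ to the remaining family. Take these members together with the subfamilies so obtained.
\end{proof}

\section{Many hyperplanes contain a regular sextuple}

Let $0<\eps<1/400$. For every normalized function $v$ fix a \emph{contact point}, that is, a point $x\in B$ with $\bar v(x)=1$. Consider normalized functions $v_1,v_2,\dots$ with distinct linear parts $f_1,f_2,\dots$ and contact points $x_1,x_2,\dots$. For $a<b$ put
\[ \theta_{ab}=\theta_{ba}=\|f_b-f_a\|,\qquad g_{ab}=(f_b-f_a)/\theta_{ab}. \]
We have $g_{ab}(x_a)\leq0\leq g_{ab}(x_b)$. Hence, if the contact points are within $\eps$ of each other,
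\begin{equation}\label{eq:contact}
|g_{ab}(x_t)|\leq\eps\qquad\text{for all $t$ and all $a<b$.}
\end{equation}
For an index $i$ and a sign $s=\pm1$ define the \emph{slack} $\sigma_a(i,s)=1-s\,v_a(c_i)$, and let
\[ N_{ab}=\bigl\{(i,s)\bigm| \sigma_a(i,s)\text{ and }\sigma_b(i,s)\text{ both lie in }[0,\sqrt\eps\,\theta_{ab}]\bigr\}. \]
This records the sets that both hyperplanes barely meet, from the same side. We call $(v_1,\dots,v_6)$ \emph{regular} if the linear parts are distinct and the following conditions hold.
\begin{itemize}
\item[(R1)] The points $x_a$ are within $\eps$ of each other, and so are the functionals $g_{ab}$, $a<b$.
\item[(R2)] $\min(\theta_{23},\theta_{45})\leq\theta_{34}$.
\item[(R3)] $N_{16}\cap N_{25}\subseteq N_{34}$.
\item[(R4)] For any $d$ indices occurring in $N_{16}$, the linear hyperplane parallel to the affine hull of their centers does not strictly separate $x_3$ from $x_4$.
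\end{itemize}
The last condition makes sense because any $d$ centers are affinely independent, by Lemma~\ref{sep}.

\begin{lemma}\label{ramsey}
There is $M=M(d,\eps)$ such that any sequence of $M$ normalized functions with distinct linear parts has a regular subsequence.
\end{lemma}
\begin{proof}
The unit spheres of the norm and of its dual can each be cut into at most $(1+4/\eps)^d$ parts of diameter at most $\eps$. The pigeonhole principle and Ramsey's theorem thus give a subsequence, as long as we wish, that satisfies (R1). Call its first term $v_1$ and its last term $v_6$.

We claim that $|N_{16}|\leq2d-2$. Otherwise $d$ elements of $N_{16}$ have the same sign $s$. Take $e_0\in B$ with $g_{16}(e_0)=1$ and put $e=e_0-f_1(e_0)x_1$. By~\eqref{eq:contact}, Lemma~\ref{plane} applies to $x_1$, $e$, $u=v_1-s$ and $q=(v_6-v_1)/\theta_{16}$. By a dimension count, some non-zero balanced $\rho$ supported on the $d$ indices has $c(\rho)\in\spn(x_1,e)$. At their centers $|u|\leq2\sqrt\eps$ and $|q|\leq\sqrt\eps$. The lemma gives $1\leq18\sqrt\eps$, a contradiction.

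Now color each remaining term by the position of its contact point relative to the hyperplanes in (R4), and color each pair $a<b$ of remaining terms by $N_{ab}\cap N_{16}$. The number of colors is bounded in terms of $d$. So there are five terms that are monochromatic for both colorings. Of the four consecutive pairs they form, consider the two middle ones, and let $(v_3,v_4)$ be one with the larger value of $\theta$. Let $v_2$ and $v_5$ be its neighbors among the five terms. Then (R2), (R3) and (R4) hold.
\end{proof}

\section{A hyperplane in the middle misses few sets}\label{sec:key}

Given a regular sextuple, put $f_0=(f_3+f_4)/2$. Fix $e_0\in B$ with $g_{34}(e_0)=1$, depending on $g_{34}$ only, and let
\[ e=e_0-\frac{f_0(e_0)}{f_0(x_3)}\,x_3 . \]
Since $f_0(x_3)\geq1-\eps/2$, condition (R1) and~\eqref{eq:contact} give
\begin{equation}\label{eq:e}
\|e\|\leq3,\qquad f_0(e)=0,\qquad |g_{ab}(e)-1|\leq3\eps\quad\text{for all }a<b.
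\end{equation}
For $t\in\{3,4\}$ let $\A_t$ be the set of affine functions $v$ with $\bar v(x_t)=1$ and $\bar v(e)=0$. It is an affine space of dimension $d-1$, and its members satisfy $\|\bar v\|\geq1$. Note that $\A_3$ and $\A_4$ depend only on $v_3$ and $v_4$.

\begin{prop}\label{key}
For all $d$ and $m$ there is $\eps=\eps(d,m)\in(0,1/400)$ with the following property. Let $(v_1,\dots,v_6)$ be regular, and let $I$ be a set of at most $m$ indices, all met by $v_1$, $v_2$, $v_5$ and $v_6$. Then some $v\in\A_3\cup\A_4$ misses at most $(d-1)/2$ indices of $I$.
\end{prop}

\begin{proof}
Suppose that for every $n>400$ there is a counterexample with $\eps=1/n$. The norm, the family and the sextuple all depend on $n$. Fix a non-principal ultrafilter on the integers $n$. Limits are taken along it, and each assertion below is meant to hold for a set of $n$ in the ultrafilter. Thus bounded sequences converge, and data with finitely many possible values can be regarded as constant. In particular, after relabeling, $I$ is constant. Implied constants do not depend on $n$. We write $\theta=\theta_{34}$.

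\medskip\noindent\emph{Two chords.}
Put $\xi_a=f_a(e)$. By~\eqref{eq:e} we have $|\xi_a|\leq3$, $\xi_3=-\xi_4$, and
\begin{equation}\label{eq:xi}
\xi_b-\xi_a=(1+O(\eps))\,\theta_{ab}\qquad(a<b).
\end{equation}
So $\xi_1<\xi_2<\xi_3<0<\xi_4<\xi_5<\xi_6$. For $t\in\{3,4\}$ and $a\notin\{3,4\}$ it follows that $\theta_{at}=O(|\xi_a|)$, and then~\eqref{eq:contact} gives
\[ 0\leq1-f_a(x_t)=(f_t-f_a)(x_t)=O(\eps|\xi_a|). \]
For $(a,b)\in\{(1,6),(2,5)\}$ consider the convex combination
\[ u_{ab}=\omega_{ab}\Bigl(\frac{v_a}{|\xi_a|}+\frac{v_b}{\xi_b}\Bigr),\qquad\text{where}\quad \frac1{\omega_{ab}}=\frac1{|\xi_a|}+\frac1{\xi_b}. \]
It meets all of $I$, and for $t\in\{3,4\}$
\begin{equation}\label{eq:chord}
\bar u_{ab}(e)=0,\qquad 0\leq1-\bar u_{ab}(x_t)=O(\eps\,\omega_{ab}).
\end{equation}
Also $\omega_{ab}\leq3$, and (R2) gives $\omega_{25}\leq\min(|\xi_2|,\xi_5)=O(\theta)$. For $i\in I$ and either sign $s$, the slacks $\sigma_a(i,s)$ and $\sigma_b(i,s)$ are non-negative. Hence~\eqref{eq:xi} gives
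\begin{equation}\label{eq:slack}
\frac{\sigma_a(i,s)+\sigma_b(i,s)}{\theta_{ab}}\leq 2\Bigl(\frac{\sigma_a(i,s)}{|\xi_a|}+\frac{\sigma_b(i,s)}{\xi_b}\Bigr)=2\,\frac{1-s\,u_{ab}(c_i)}{\omega_{ab}} .
\end{equation}

\medskip\noindent\emph{Generic penalties.}
Let $q=(v_5-v_2)/\theta_{25}$. For $t\in\{3,4\}$ let $W_t\subseteq\R^I$ be the set of limits of bounded sequences of balanced vectors $\rho\in\R^I$ such that
\[ c(\rho)\in\spn(x_t,e)\qquad\text{and}\qquad\sum_i|\rho_i\,q(c_i)|\to0. \]
This is a linear subspace, independent of $n$. For $H\subseteq I$ let $W_t(H)$ consist of its vectors supported in $H$. Choose numbers $\pi_i>0$, $i\in I$, independent of $n$, such that for all $t$ and all $J\subseteq H\subseteq I$:
\begin{equation}\label{eq:generic}
\text{if some $\rho\in W_t(H)$ has $|\rho_i|=\pi_i$ for all $i\in J$, then $|J|\leq\dim W_t(H)$.}
\end{equation}
This is possible. Indeed, when $|J|>\dim W_t(H)$ the projection of $W_t(H)$ to $\R^J$ is a proper subspace, so the vector $(\pi_i)$ only has to avoid finitely many proper subspaces.

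\medskip\noindent\emph{The linear program.}
Let $v$ minimize
\[ \Phi(v)=\sum_{i\in I}\pi_i\max\bigl(|v(c_i)|-1,\,0\bigr) \]
over $\A_3\cup\A_4$. The minimum is attained because $\Phi$ is non-negative and piecewise linear. Say $v\in\A_t$, and let $J\subseteq I$ be the set of indices missed by $v$. By assumption $|J|>(d-1)/2$, so $\Phi(v)>0$. We have
\begin{equation}\label{eq:primal}
|v(c_i)|\leq1+O(\eps\theta)\quad(i\in I),\qquad \bar v(x_3)\leq1,\qquad\bar v(x_4)\leq1.
\end{equation}
The first bound follows from~\eqref{eq:chord} by comparing $v$ with $u_{25}/\bar u_{25}(x_t)\in\A_t$. For the others, if $\bar v(x_a)>1$ then $v/\bar v(x_a)\in\A_a$ has a smaller value of $\Phi$.

As $v$ minimizes the convex function $\Phi$ on $\A_t$, some subgradient of $\Phi$ at $v$ vanishes on the direction space of $\A_t$. This means that there is a balanced $\rho\in\R^I$ with $c(\rho)=yx_t+ze$ for some $y,z\in\R$, such that
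\begin{itemize}
\item $|\rho_i|\leq\pi_i$ for all $i$, with equality for $i\in J$;
\item if $\rho_i\neq0$, then its sign $s_i$ satisfies $s_iv(c_i)\geq1$.
\end{itemize}
(Put $s_i=1$ if $\rho_i=0$.) In particular $y=\sum\rho_iv(c_i)\geq\|\rho\|_1$. For either chord, \eqref{eq:chord} now gives
\begin{equation}\label{eq:dual}
\sum_i|\rho_i|\bigl(1-s_iu_{ab}(c_i)\bigr)=\|\rho\|_1-y\,\bar u_{ab}(x_t)\leq\|\rho\|_1\bigl(1-\bar u_{ab}(x_t)\bigr)=O(\eps\,\omega_{ab}).
\end{equation}
All terms on the left are non-negative. By~\eqref{eq:slack},
\begin{equation}\label{eq:tight}
\sum_i|\rho_i|\,\frac{\sigma_a(i,s_i)+\sigma_b(i,s_i)}{\theta_{ab}}=O(\eps).
\end{equation}
For $(a,b)=(2,5)$ the fraction is at least $|q(c_i)|$, so $\lim\rho\in W_t$. Let $H$ be the support of $\lim\rho$. It contains $J$. For $i\in H$, the estimates \eqref{eq:dual} and \eqref{eq:tight}, together with (R3), show that
\begin{equation}\label{eq:heavy}
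u_{25}(c_i)\to s_i\qquad\text{and}\qquad(i,s_i)\in N_{16}\cap N_{25}\subseteq N_{34}.
\end{equation}
We prove that $|J|\leq|H|/2$ and $|H|\leq d-1$, which is the desired contradiction.

\medskip\noindent\emph{At most half of $H$ is missed.}
Split $H$ into $H^+$ and $H^-$ according to the signs $s_i$. Suppose that a vector of $W_t$ is supported in $H^s$ for a single sign $s$, and let $\rho'$ be a sequence defining it. Lemma~\ref{plane}, applied to $x_t$, $e$, $u_{25}-s$ and $q$, gives
\[ \|\rho'\|_1\leq6\sum_i|\rho_i'|\,|u_{25}(c_i)-s|+6\sum_i|\rho'_i\,q(c_i)| . \]
The second sum tends to $0$. So does the first: for $i\in H^s$ we use~\eqref{eq:heavy}, and for the other indices $\rho_i'\to0$ while $|u_{25}(c_i)-s|\leq2$. So the vector is zero. Hence $W_t(H)$ projects injectively both to $\R^{H^+}$ and to $\R^{H^-}$. By~\eqref{eq:generic},
\[ |J|\leq\dim W_t(H)\leq\min(|H^+|,|H^-|)\leq|H|/2. \]

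\medskip\noindent\emph{The set $H$ has fewer than $d$ elements.}
Suppose that $Z\subseteq H$ has $d$ elements. For $i\in Z$ abbreviate $\sigma_a(i)=\sigma_a(i,s_i)$, and put $\sigma(i)=1-s_iv(c_i)$. By~\eqref{eq:heavy}, \eqref{eq:primal} and the definition of $s_i$,
\begin{equation}\label{eq:Z}
0\leq\sigma_3(i),\,\sigma_4(i)\leq\sqrt\eps\,\theta,\qquad -O(\eps\theta)\leq\sigma(i)\leq0 .
\end{equation}
Let $L$ be the linear hyperplane formed by the vectors $c(\mu)$ with $\mu$ balanced and supported in $Z$. For these vectors, Lemma~\ref{sep} gives
\[ |g_{34}(c(\mu))|=\frac1\theta\Bigl|\sum\mu_is_i\bigl(\sigma_3(i)-\sigma_4(i)\bigr)\Bigr|\leq\sqrt\eps\,\|\mu\|_1\leq\sqrt\eps\,\|c(\mu)\|. \]
By~\eqref{eq:e}, therefore, $e\notin L$, and we can write $x_a\in L+\alpha_ae$ for $a=3,4$. Condition (R4) excludes $\alpha_3<0<\alpha_4$. Since $\xi_3<0<\xi_4$, there is $a\in\{3,4\}$ such that $\alpha=\alpha_a$ satisfies $\alpha\xi_a\leq0$.

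Write $x_a=c(\mu)+\alpha e$. Here $\mu\neq0$, as $x_a$ and $e$ are independent. So Lemma~\ref{sep} gives the \emph{strict} inequality $\|\mu\|_1<1+3|\alpha|$. Let $\nu$ be the sum of $|\mu_i|$ over the indices with $s_i\mu_i<0$. Since $0\leq1-\sigma_a(i)\leq1$,
\[ 1=f_a(x_a)=\sum s_i\mu_i\bigl(1-\sigma_a(i)\bigr)+\alpha\xi_a\leq\|\mu\|_1-\nu . \]
Hence $\nu<3|\alpha|$, and in particular $\alpha\neq0$. By~\eqref{eq:Z} each difference $\sigma_a(i)-\sigma(i)$ is non-negative and $O(\sqrt\eps\,\theta)$, and by~\eqref{eq:xi} $|\xi_a|\geq\theta/3$. Consequently
\[ \bar v(x_a)-1=(\bar v-f_a)(x_a)=\sum s_i\mu_i\bigl(\sigma_a(i)-\sigma(i)\bigr)+|\alpha\xi_a|\geq|\alpha|\,\theta\,\bigl(\tfrac13-O(\sqrt\eps)\bigr)>0, \]
contrary to~\eqref{eq:primal}.
\end{proof}

\section{Helly-type theorems}\label{sec:helly}

\paragraph{Hyperplanes and translates.}
It remains to choose the middle pair of the sextuple independently of the set $I$.

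\begin{proof}[Proof of Theorem~\ref{main}]
Let $r=\lfloor(d-1)/2\rfloor$ and $m=2(d+\dots+d^{r+1})$. Take $\eps$ from Proposition~\ref{key} and $M$ from Lemma~\ref{ramsey}. Put
\[ \kappa=\frac1{2\binom M6},\qquad\eta=\min\Bigl(\frac1{2M^2},\frac\kappa{5m}\Bigr), \]
and take $h$ from Lemma~\ref{random}. All these numbers depend on $d$ only.

Assume first that $K$ has non-empty interior, so that we may replace it by $B$. We may also assume that $\F$ has no transversal; in particular it has more than $d$ members. Consider the random function of Lemma~\ref{random}. For every unit functional $f$, two of the intervals $f(c_i+B)$ are disjoint, and a function with linear part $f$ misses one of these two indices. So each linear part occurs with probability at most $2\eta$. Thus $M$ independent samples have distinct linear parts with probability at least $1/2$. By Lemma~\ref{ramsey} and the union bound, six independent samples form a regular sextuple with probability at least $\kappa$.

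Fix values of $v_3$ and $v_4$ for which the conditional probability of regularity is at least $\kappa$. This fixes $\A_3$ and $\A_4$. Let $I$ be any set of at most $m$ indices. The probability that one of $v_1,v_2,v_5,v_6$ misses an index of $I$ is at most $4m\eta<\kappa$. So Proposition~\ref{key} applies to $I$, and some member of $\A_3\cup\A_4$ misses at most $r$ indices of $I$.

Suppose that every member of $\A_3\cup\A_4$ missed more than $r$ indices of the whole family. The functions of $\A_t$ that meet a given index form a convex set. Lemma~\ref{tolerance}, applied in $\A_3$ and in $\A_4$, would then give a set $I$ of size at most $m$ contradicting the previous paragraph. Hence some $v$ with $\|\bar v\|\geq1$ misses at most $r$ indices, and $\{v=0\}$ is the required hyperplane.

If $K$ has empty interior, add to it a ball of radius $\lambda$. For small $\lambda>0$ the family remains separated, by compactness. The conclusion holds for these families, and passes to the limit $\lambda\to0$, again by compactness.
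\end{proof}

\paragraph{Flats and unit balls.}
Here we average squared distance functions and round the result with random signs, in the spirit of the semidefinite rounding in~\cite{vvyz}. We use two facts about a sum $S=\sum\pm a_j$ with independent uniform signs, where $\sigma=(\sum a_j^2)^{1/2}$:
\begin{equation}\label{eq:signs}
\Pr(|S|\geq\sigma)\geq\tfrac1{10}\quad\text{(Oleszkiewicz~\cite{ole})},\qquad\Pr(|S|\leq\sigma)\geq\tfrac12\quad\text{(Keller and Klein~\cite{kk})}.
\end{equation}
From now on $|\cdot|$ denotes the Euclidean norm.

\begin{proof}[Proof of Theorem~\ref{flats}]
For a $k$-flat $E$, let $P_E$ be the orthogonal projection onto its direction space and let $Q_E(c)$ be the squared distance from $c$ to $E$. The quadratic polynomials on $\R^d$ form a space of dimension $D=\binom{d+2}2$. Partition the orthogonal projections of rank $k$ into $L=L(k,d)$ classes of diameter at most $1$ in the Frobenius norm, and put $h=L(D+1)$.

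There is a class in which any $D+1$ or fewer balls have a transversal. Otherwise, collecting one counterexample for each class would violate $T_k(h)$. Apply Helly's theorem inside the convex hull of the polynomials $Q_E$ of this class. It gives a convex combination $Q$ of them with $Q(c_i)\leq1$ for all centers $c_i$.

The matrix $A$ of the quadratic part of $Q$ is an average of matrices $\mathrm{Id}-P_E$. So its eigenvalues lie in $[0,1]$ and sum to $d-k$. Call the $k$ smallest ones $\beta_a$ and the others $1-\alpha_b$. Then $\sum\beta_a=\sum\alpha_b$; call this sum $\delta$. If $P_0$ is in the class, then $\delta\leq\tr(P_0A)$, and $\tr(P_0(\mathrm{Id}-P_E))=\frac12\|P_0-P_E\|_F^2$. Hence $\delta\leq1/2$.

Put the origin at a minimum of the non-negative polynomial $Q$, and use orthonormal coordinates $(t,y)\in\R^k\times\R^{d-k}$ that diagonalize $A$. Every center satisfies
\begin{equation}\label{eq:Q}
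|y|^2-1\leq\sum\alpha_by_b^2-\sum\beta_at_a^2 .
\end{equation}
We show that the flat $\{y=0\}$ misses at most $40k$ balls. If $\delta=0$ it misses none, so let $\delta>0$.

For unit vectors $\tau\in\R^k$ and $\nu\in\R^{d-k}$, write $X=\langle\nu,y\rangle$ and $Y=\langle\tau,t\rangle$, and consider the convex set
\[ C(\tau,\nu)=\bigl\{(t,y)\bigm| |Y|\leq X,\ \ 2|y|^2-X^2+Y^2\leq2\bigr\}. \]
We claim that it contains at most $k$ centers. Any two of its points satisfy
\begin{align*}
|y-y'|^2+(Y-Y')^2&\leq2|y|^2+2|y'|^2-(X+X')^2+(Y-Y')^2\\
&\leq4-2XX'-2YY'\leq4.
\end{align*}
Given $k+1$ centers in $C(\tau,\nu)$, there is a balanced $\rho$ supported on them, with $\|\rho\|_1=2$, such that the $t$-component of $c(\rho)$ is parallel to $\tau$. Since $c(\rho)$ is a difference of two points of $C(\tau,\nu)$, we get $|c(\rho)|\leq2$. This contradicts Lemma~\ref{sep} and proves the claim.

Now choose $\tau_a=\pm\sqrt{\beta_a/\delta}$ and $\nu_b=\pm\sqrt{\alpha_b/\delta}$ with independent uniform signs. Consider the center of a missed ball, and let $\sigma_X,\sigma_Y$ be the standard deviations of $X$ and $Y$ at that center. Then~\eqref{eq:Q} reads
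\[ 0<|y|^2-1\leq\delta(\sigma_X^2-\sigma_Y^2). \]
As $\delta\leq1/2$, the center lies in $C(\tau,\nu)$ whenever $X\geq\sigma_X$ and $|Y|\leq\sigma_Y$. By~\eqref{eq:signs}, symmetry and independence, this has probability at least $1/40$. Taking expectations in the claim shows that at most $40k$ balls are missed.
\end{proof}

\section{The exceptions are unavoidable}\label{sec:lower}

We first construct a family of flat discs, made of $\lfloor k/2\rfloor$ independent blocks that each force one exception. We then perturb the discs and inflate them to balls.

\begin{proof}[Proof of Theorem~\ref{lower}]
It suffices to treat $d=k+1$. Indeed, unit balls with the same centers in a larger space are still $(k-1)$-separated, by Lemma~\ref{sep}, and still satisfy $T_k(h)$. A $k$-flat meeting some of them projects orthogonally into a hyperplane of $\R^{k+1}$ meeting the corresponding original balls.

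\medskip\noindent\emph{Points on an arc.}
Fix $n\geq\max(h,k)$. For a small $\Lambda>0$ put
\[ \psi=\frac\Lambda{4n},\qquad S=\frac6{\Lambda^2},\qquad R=S\cos\frac{2\psi}3-1,\qquad q_j=S(\cos j\psi,\sin j\psi)\quad(|j|\leq2n). \]
Take $\Lambda$ so small that $R>1$, that $|q_i-q_j|>4$ for $i\neq j$, and that $S\sin^2(\Lambda/2)>1$. We record two properties.
\begin{itemize}
\item[(a)] For every unit vector $f\in\R^2$, either $|\langle f,q_j\rangle|>R+1$ for some $j$, or $|\langle f,q_{2n}-q_{-2n}\rangle|>2$.
\item[(b)] If $|j|\leq n$ and $f_j=q_j/S$, then $|\langle f_j,q_i\rangle-R|<1$ for all $i\neq j$.
\end{itemize}
For (a), we may assume $f=(\cos\varphi,\sin\varphi)$ with $|\varphi|\leq\pi/2$. If $|\varphi|\leq\Lambda/2$, then some $j$ has $\langle f,q_j\rangle\geq S\cos(\psi/2)>R+1$. Otherwise $|\langle f,q_{2n}-q_{-2n}\rangle|=2S\sin(\Lambda/2)\,|\sin\varphi|>2$. For (b), the inner product is at most $S\cos\psi<R+1$ and at least $S\cos(3\Lambda/4)\geq S-27/16>R-1$.

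\medskip\noindent\emph{The discs.}
Write $\R^{k+1}=\R^{k-1}\times\R^2$. The \emph{disc} with base $p$ and center $q$ is the set $\{(p,q')\mid|q'-q|\leq1\}$. Group the $k$ vertices of a simplex in $\R^{k-1}$ into $\lfloor k/2\rfloor$ pairs, with one left over if $k$ is odd. Parametrize the line through each pair affinely, so that the two vertices get the parameters $-R$ and $R$. Over this line place a \emph{block} consisting of
\begin{itemize}
\item two discs with center $0$, based at $-1$ and at $1$;
\item for each even $j$, a disc with center $q_j$ based at $R$;
\item for each odd $j$, a disc with center $-q_j$ based at $-R$.
\end{itemize}
Over the left-over vertex, if any, place the discs with centers $q_j$, $j$ even.

Every hyperplane misses at least $\lfloor k/2\rfloor$ discs. A hyperplane parallel to $\R^2$ misses all discs over some vertex of the simplex, and there are at least $2n$ of these. Any other hyperplane has an equation $\langle f,q\rangle=\ell(p)$, with $|f|=1$ and $\ell$ affine. It meets the disc with base $p$ and center $q$ exactly when $|\langle f,q\rangle-\ell(p)|\leq1$. If it meets the first two discs of a block, then $|\ell(\pm1)|\leq1$ along that line, and so $|\ell(\pm R)|\leq R$. By (a) it misses another disc of the block. Thus it misses a disc in every block.

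Given at most $h$ discs, choose $j$ with $|j|\leq n$ such that none of them has center $\pm q_j$. Choose $z<1$ close to $1$. Let $\ell$ be $z$ times the parameter on each line, and $zR$ at the left-over vertex. By (b), all the given discs satisfy the strict inequality $|\langle f_j,q\rangle-\ell(p)|<1$. So $T_k(h)$ holds, and it survives small perturbations of the bases. So does the conclusion of the previous paragraph, by compactness.

\medskip\noindent\emph{Separation.}
Number the discs, and write $p^i$ and $q^i$ for their bases and centers. We check that
\begin{equation}\label{eq:circuits}
\Bigl|\sum\rho_iq^i\Bigr|>\|\rho\|_1\qquad\text{for every affine dependence $\rho\neq0$ of minimal support among the $p^i$.}
\end{equation}
Such a dependence involves two discs with the same base, or three discs of one block with distinct bases. In the first case \eqref{eq:circuits} holds because the centers are more than $4$ apart. For the bases $(-1,1,R)$ we have $\rho=(\frac{R-1}2,-\frac{R+1}2,1)$, and \eqref{eq:circuits} says that $S>R+1$. The bases $(-R,-1,1)$ are symmetric. For the bases $(-R,\pm1,R)$ we have $\rho=(1\mp\frac1R,-2,1\pm\frac1R)$, so $\|\rho\|_1=4$. The sum is $(q_i-q_j)\pm(q_i+q_j)/R$ with $i\neq j$. Its two terms are orthogonal, so its length exceeds $4$.

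Now move the bases slightly, one at a time, each to a position outside all proper flats spanned by the others. This preserves~\eqref{eq:circuits}. Indeed, a minimal dependence involving the moved base expresses it in barycentric coordinates with respect to $k$ affinely independent other bases. These coordinates vary continuously, and at the old position they also gave a minimal dependence.

After all the moves, every minimal dependence has $k+1$ terms, as one sees by considering the term moved last. So the inequality in \eqref{eq:circuits} holds for all non-zero dependences with at most $k+1$ terms. By compactness, $|\sum\rho_ip^i|$ is then bounded away from zero on the set of balanced $\rho$ with at most $k+1$ terms, $\|\rho\|_1=1$ and $|\sum\rho_iq^i|\leq1$.

\medskip\noindent\emph{The balls.}
Consider the unit balls centered at the points $(\lambda p^i,q^i)$. For large $\lambda$ they are $(k-1)$-separated, by the last remark and Lemma~\ref{sep}. The map $(p,q)\mapsto(p/\lambda,q)$ sends them to ellipsoids that contain the discs, so $T_k(h)$ holds. As $\lambda\to\infty$ these ellipsoids shrink to the discs. By compactness, for large $\lambda$ every hyperplane misses at least $\lfloor k/2\rfloor$ of them.
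\end{proof}

\section{Conclusion and open problems}

We end with two remarks and the questions that remain.
\begin{itemize}
\item For $d=2$, Theorem~\ref{main} gives a proof of Katchalski's theorem that does not count geometric permutations.
\item The families of Theorem~\ref{lower} are arbitrarily large. So for $d\geq3$ the fixed margin assumed in~\cite{agpw} cannot be replaced by separation alone, and Theorem~\ref{main} states exactly what is lost without it.
\end{itemize}

\begin{pb}
Does Theorem~\ref{flats} hold with $\lfloor k/2\rfloor$ in place of $40k$?
\end{pb}
It does for $k=1$ by~\cite{cghp}, and for $k=d-1$ by Theorem~\ref{main}. In between we have determined only the order of magnitude.

\begin{pb}
What is the smallest $h(d)$ for which Theorem~\ref{main} holds?
\end{pb}
Tverberg's theorem says that $h(2)=5$. Our proof uses Ramsey's theorem and a limit argument, and gives no explicit value.

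\end{document}
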